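\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\co{\colon\thinspace}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RMap}{\mathrm{RMap}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{An obstruction to tensor products of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The usual tensor products of simplicial categories and of
  differential graded categories are incompatible with their model
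  structures. We show that this cannot be repaired: neither category
  is a monoidal model category for any tensor product and any choice
  of cofibrations. More generally, if the model category of
  $\Ss$-enriched categories can be made monoidal, then all mapping
  spaces of $\Ss$ are $1$-types. The obstruction is a Whitehead
  product, which we carry into an arbitrary $\Ss$ using Lawson's
  universal property of cubical sets. We also show that Bergner's model
  category of simplicial categories is not enriched over any monoidal
  model category.
\end{abstract}

Small categories enriched in a monoidal model category $\Ss$ usually
form a model category $\Cat_\Ss$ of their own. When $\Ss$ is symmetric
they also have a tensor product, but the two structures rarely
cooperate. The product of two free arrows is a strictly commuting
square, which is not cofibrant as a simplicial category or as a
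differential graded (dg) category, and strict functor categories have
the wrong homotopy type. This is the difficulty that To\"en had to
overcome to construct derived internal homs of dg categories
\cite{toen}.

For $2$-categories there is a remedy: replacing the cartesian product
by the Gray tensor product gives a monoidal model category
\cite{lack-2cat,lack-bicat}. One would like a similar remedy for other
enrichments. Crans argued that Gray-categories do not have one
\cite{crans}, and Bourke and Gurski proved that no tensor product makes
Lack's model category of Gray-categories monoidal \cite{bourke-gurski}.
For dg categories over a field there are partial substitutes.
Shoikhet's twisted tensor product has the correct homotopy type on
cofibrant objects and a right adjoint in one variable \cite{shoikhet}.
Holstein and Lazarev found a Quillen equivalent category of coalgebras
which is a monoidal model category, and over which dg categories are
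enriched \cite{holstein-lazarev}. To our knowledge it has remained open
whether dg categories or simplicial categories can themselves be made
into a monoidal model category, by changing the tensor product, the
cofibrations, or both.

We answer this question with a theorem about an arbitrary base. It
refers to {\em standard} model structures on $\Cat_\Ss$
(Definition~\ref{def:standard}), a class which contains the Dwyer--Kan
model structures and the Morita model structure on dg categories. We
write $[1]_\Ss$ for the free $\Ss$-category on an arrow and
$\partial[1]_\Ss$ for the free $\Ss$-category on its two objects.

\begin{thm}
\label{thm:main}
  Let $\Ss$ be a monoidal model category with cofibrant unit, and let
  $\cW$ be the class of weak equivalences of a standard model structure
  on $\Cat_\Ss$. Consider any model structure on $\Cat_\Ss$ with weak
  equivalences $\cW$ in which $\partial[1]_\Ss \to [1]_\Ss$ is a
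  cofibration. If some biclosed monoidal structure on $\Cat_\Ss$
  satisfies the pushout-product axiom for this model structure, then
  every derived mapping space of $\Ss$ is a $1$-type.
\end{thm}

Nothing is assumed about the unit of the tensor product on $\Cat_\Ss$,
or about the product it induces on the homotopy category. The bound is
sharp, as the Gray tensor product shows when $\Ss$ is the category of
small categories. The condition on $\partial[1]_\Ss \to [1]_\Ss$ holds
in every standard model structure, and for many bases it is automatic.

\begin{cor}
\label{cor:examples}
  None of the following categories admits a monoidal model structure
  with the indicated weak equivalences, for any tensor product and any
  class of cofibrations:
  \begin{itemize}
  \item dg categories over a nonzero commutative ring, with either the
    quasi-equivalences or the Morita equivalences;
  \item simplicial or topological categories, with the Dwyer--Kan
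    equivalences;
  \item Gray-categories, with the triequivalences.
  \end{itemize}
  No tensor product makes the Dwyer--Kan model category of spectral
  categories monoidal, where symmetric spectra have the stable
  projective model structure.
\end{cor}

For simplicial categories with their usual cofibrations, even the
weaker structure found by Holstein and Lazarev is unavailable.

\begin{thm}
\label{thm:enrich}
  Bergner's model category of simplicial categories is not a
  $\Vv$-model category for any monoidal model category $\Vv$. In
  particular, no simplicial enrichment makes it a simplicial model
  category.
\end{thm}

The proof of Theorem~\ref{thm:main} has two halves. The first follows
the strategy of Lawson's proof of the invertibility hypothesis
\cite{lawson}. A cylinder for the unit of $\Ss$ determines a monoidal
left Quillen functor from cubical sets to $\Ss$, even when $\Ss$ is not
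simplicial. We can therefore build one example among cubically enriched
categories, compute with it by comparison to simplicial sets, and move
it to every $\Ss$. As in \cite{lawson}, the computation concerns a
James construction. Ours is $J(S^1 \vee S^1)$, and we show that its
basic Whitehead product survives in $\Cat_\Ss$ unless the mapping
spaces of $\Ss$ are $1$-types.

The second half shows that a tensor product would force this Whitehead
product to vanish. The ordinals form a strict cocategory in $\Cat_\Ss$,
so maps out of their tensor products form a strict double category, and
the Eckmann--Hilton argument applies. Testing a tensor product on
cocategories is an idea of Foltz, Lair and Kelly \cite{flk}, and it is
the method of \cite{bourke-gurski}. That strict interchange kills
Whitehead products is familiar from strict higher groupoids; see
\cite{simpson}. Passing to mapping spaces lets us combine these ideas
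without classifying cocategories or cofibrant objects.

\section{Cubical sets and enriched categories}
\label{sec:cubical}

Monoidal model categories are biclosed but need not be symmetric
\cite[\S 4]{hovey}. Throughout, $\Ss$ is one whose unit $\II$ is
cofibrant. A $1$-type is a space whose homotopy groups vanish above
degree one at every basepoint.

We write $\RMap(A,D)$ for the derived mapping space in a model
category, and use the following facts \cite[Chapters 16 and
17]{hirschhorn}, \cite{dk-function}.
\begin{itemize}
\item If $D$ is fibrant and $D_\bullet$ is a simplicial resolution of
  $D$, the functor $\Hom(-,D_\bullet)$ takes colimits to limits and
  cofibrations to Kan fibrations. It computes $\RMap(-,D)$ on cofibrant
  objects.
\item For a Quillen adjunction $(L,R)$ there is a natural equivalence
  $\RMap(LA,D) \simeq \RMap(A,RD)$ for cofibrant $A$ and fibrant $D$.
\item Up to natural equivalence, $\RMap$ depends only on the underlying
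  category and its weak equivalences.
\end{itemize}
A map $A \to B$ is a {\em homotopy epimorphism} if, for every $D$, the
map $\RMap(B,D) \to \RMap(A,D)$ is a weak equivalence onto a union of
path components. This notion depends only on the weak equivalences.
Among maps between cofibrant objects, it is preserved by left Quillen
functors and reflected by left Quillen equivalences.

Let $\Set_\square$ be the category of cubical sets, with faces and
degeneracies only. It has a monoidal model structure in which
$\square^n \otimes \square^m = \square^{n+m}$ and every object is
cofibrant. Triangulation is a monoidal left Quillen equivalence
$T\co \Set_\square \to \Set_\Delta$ \cite{cisinski}. The universal
property we need is the following.

\begin{thm}[{\cite[\S 1]{lawson}}]
\label{thm:lawson}
  Every cylinder object $\II \amalg \II \to Z \to \II$ determines a
  strong monoidal left Quillen functor $L\co \Set_\square \to \Ss$ with
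  $L(\square^1) = Z$.
\end{thm}

We fix such an $L$ and call its right adjoint $R$.

For an $\Ss$-category $\cC$, the homotopy category $h\cC$ has morphism
sets $[\II,\cC(x,y)]$. A functor is a {\em Dwyer--Kan equivalence} if
it induces weak equivalences on all mapping objects and is essentially
surjective on homotopy categories.

Let $[n]_\Ss$ have objects $0,\dots,n$, with mapping object $\II$ from
$i$ to $j$ when $i \leq j$ and the initial object otherwise. The
simplicial set $\Hom([\bullet]_\Ss,\cC)$ is the nerve of the underlying
category of $\cC$, and so
\begin{equation}
\label{eq:segal}
  [1]_\Ss \amalg_{[0]_\Ss} \dots \amalg_{[0]_\Ss} [1]_\Ss \cong [n]_\Ss.
\end{equation}
For $A \in \Ss$, let $[1]_A$ be the variant of $[1]_\Ss$ whose mapping
object from $0$ to $1$ is $A$. A functor $[1]_A \to \cC$ consists of
objects $x,y$ and a map $A \to \cC(x,y)$.

\begin{defn}
\label{def:standard}
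  A model structure on $\Cat_\Ss$ is {\em standard} if:
  \begin{itemize}
  \item[(S1)] its acyclic fibrations are the functors which are
    surjective on objects and induce acyclic fibrations on mapping
    objects;
  \item[(S2)] every Dwyer--Kan equivalence is a weak equivalence;
  \item[(S3)] every weak equivalence induces weak equivalences on
    mapping objects.
  \end{itemize}
\end{defn}

The model structures on simplicial categories \cite{bergner}, dg
categories \cite{tabuada-qe,tabuada-morita} and Gray-categories
\cite{lack-gray} are standard. So are the general ones of
\cite[A.3.2.4]{htt}, \cite{berger-moerdijk} and \cite{muro}, which
include topological and spectral categories. In particular, the
categories $\Cat_\square$ and $\Cat_\Delta$ of cubically and
simplicially enriched categories have standard model structures whose
weak equivalences are the Dwyer--Kan equivalences. Triangulation
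induces a left Quillen equivalence $T\co \Cat_\square \to \Cat_\Delta$
\cite[A.3.2.6]{htt}, \cite[\S 2]{lawson}.

Until the end of \S\ref{sec:james}, $\Cat_\Ss$ carries a standard model
structure.

\begin{prop}
\label{prop:quillen}
  Applying $L$ and $R$ to mapping objects gives a Quillen adjunction
  between $\Cat_\square$ and $\Cat_\Ss$, whose left adjoint preserves
  all weak equivalences. The fibrant objects of $\Cat_\Ss$ have fibrant
  mapping objects.
\end{prop}

\begin{proof}
  By (S1), $R$ preserves acyclic fibrations, so $L$ preserves
  cofibrations. All cubical sets are cofibrant, so $L$ preserves weak
  equivalences of mapping objects. There is also a natural functor
  $h\cC \to hL\cC$ which is the identity on objects, so $L$ preserves
  essential surjectivity. Thus $L$ preserves Dwyer--Kan equivalences,
  and the first statement follows from (S2).

  If $A \to B$ is an acyclic cofibration in $\Ss$, then $[1]_A \to
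  [1]_B$ is an acyclic cofibration by (S1) and (S2). Lifting against
  these maps gives the second statement.
\end{proof}

We need two known facts about $\Cat_\Delta$. The coherent nerve is a
right Quillen equivalence to the Joyal model structure
\cite[2.2.5.1]{htt}. If $X$ is the coherent nerve of a fibrant
simplicial category $\cC$, it identifies $\RMap([n]_\Delta,\cC)$,
naturally in $n$, with the maximal Kan complex in $X^{\Delta^n}$. The
constant diagram functor $X \to X^{\Delta^n}$ is fully faithful, and so
$[n]_\Delta \to [0]_\Delta$ is a homotopy epimorphism. Secondly, for
any simplicial category $\cC$ we have
\begin{equation}
\label{eq:core}
  \RMap([0]_\Delta,\cC) \simeq \coprod_{x} B\big(\cC(x,x)^\times\big);
\end{equation}
see also \cite{bergner-css}. Here $x$ runs over the isomorphism classes
in $h\cC$, and $\cC(x,x)^\times$ is the simplicial monoid consisting of
the invertible components of $\cC(x,x)$.

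\begin{cor}
\label{cor:epi}
  The maps $[n]_\Ss \to [0]_\Ss$ are homotopy epimorphisms in
  $\Cat_\Ss$.
\end{cor}

\begin{proof}
  The map $[n]_\square \to [0]_\square$ is a map between cofibrant
  objects. Its image under the Quillen equivalence $T$ is a homotopy
  epimorphism, so it is one too. Now apply $L$.
\end{proof}

\section{The James construction}
\label{sec:james}

Let $J_\Delta$ be the James construction on the based simplicial set
$S^1 \vee S^1$: the free simplicial monoid on it with the basepoint as
unit. We do not distinguish a simplicial set from its realization. The
following results of James, Bott and Samelson can be found in
\cite[Chapters VII and X]{whitehead}.
\begin{itemize}
\item The monoid $J_\Delta$ is connected, and $BJ_\Delta \simeq S^2
  \vee S^2$.
\item The suspension $\Sigma J_\Delta$ is homotopy equivalent to a
  wedge of spheres.
\item The ring $H_*(J_\Delta)$ is the free associative ring on two
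  classes $a,b$ of degree one.
\item Let $\sigma \in \pi_2(J_\Delta) \cong \pi_3(S^2 \vee S^2)$
  correspond to the Whitehead product of the two inclusions. The
  Hurewicz image of $\sigma$ is $\pm(ab+ba)$.
\end{itemize}

\begin{lem}
\label{lem:spaces}
  Let $\mathcal{K}$ be a class of spaces which is closed under weak
  equivalence and under forming the unbased mapping spaces $K^{S^n}$
  for $n \geq 1$. Suppose that every map from $J_\Delta$ to a member of
  $\mathcal{K}$ sends $\sigma$ to zero. Then every member of
  $\mathcal{K}$ is a $1$-type.
\end{lem}

\begin{proof}
  Let $c \in H^2(J_\Delta;\mathbb{Z})$ record the coefficient of $ab$,
  so that $c$ takes the value $\pm 1$ on $\sigma$. Since $\Sigma
  J_\Delta$ is a wedge of spheres, the suspension of $c$ is pulled back
  from the fundamental class along a based map $q\co \Sigma J_\Delta
  \to S^3$. Then $q \circ \Sigma\sigma$ has degree $\pm 1$.

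  Choose $K \in \mathcal{K}$, a basepoint, and $\gamma \in \pi_3(K)$.
  The adjoint $J_\Delta \to \Omega K$ of $\gamma q$ sends $\sigma$ to
  $\pm\gamma \in \pi_2(\Omega K)$. By hypothesis this class vanishes in
  $\pi_2(K^{S^1})$. The map $\pi_2(\Omega K) \to \pi_2(K^{S^1})$ is
  injective because evaluation $K^{S^1} \to K$ has a section. Hence
  $\gamma = 0$, and $\pi_3$ vanishes for all members of $\mathcal{K}$.
  As $\pi_{3+n}(K)$ is a summand of $\pi_3(K^{S^n})$, so do all higher
  homotopy groups.

  The universal cover of a component of $K$ is therefore an
  Eilenberg--Mac Lane space $K(\pi,2)$ with $\pi = \pi_2(K)$. For
  $\gamma \in \pi$, the class $c \otimes \gamma \in H^2(J_\Delta;\pi)$
  defines a map $J_\Delta \to K(\pi,2) \to K$ sending $\sigma$ to
  $\pm\gamma$. Thus $\pi = 0$.
\end{proof}

We will say that a space is {\em Whitehead trivial} if the Whitehead
product $\pi_2 \times \pi_2 \to \pi_3$ is zero at every basepoint. This
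property passes to retracts.

\begin{prop}
\label{prop:detect}
  If $\RMap([0]_\Ss,\cD)$ is Whitehead trivial for every $\cD \in
  \Cat_\Ss$, then every derived mapping space of $\Ss$ is a $1$-type.
\end{prop}

\begin{proof}
  Let $J$ be the free monoid in $(\Set_\square,\otimes)$ on the wedge
  of two copies of $\square^1/\partial\square^1$, with the basepoint as
  unit. Since $T$ is a strong monoidal left adjoint, $TJ \cong
  J_\Delta$ as monoids.

  Regard $LJ$ as an $\Ss$-category with one object, and choose a weak
  equivalence from it to a fibrant $\cD \in \Cat_\Ss$. Let $x$ be the
  image of the object and put $A = \cD(x,x)$. The map of monoids $LJ
  \to A$ is a weak equivalence by (S3), and $A$ is fibrant by
  Proposition~\ref{prop:quillen}. Its adjoint
  \[
  \eta\co J \to RA
  \]
  is thus both a map of cubical monoids and a model for the derived
  unit of the adjunction $(L,R)$ at $J$.

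  Proposition~\ref{prop:quillen} applies to $T$ as well as to $L$, and
  $T$ is a Quillen equivalence. We obtain equivalences
  \[
  \RMap([0]_\Ss,\cD) \simeq \RMap([0]_\square,R\cD) \simeq
  \RMap([0]_\Delta,TR\cD).
  \]
  By \eqref{eq:core}, the space $B((TRA)^\times)$ is Whitehead trivial.
  Since $J_\Delta$ is connected, $T\eta$ lands in $(TRA)^\times$ and
  induces a map
  \[
  S^2 \vee S^2 \simeq BJ_\Delta \to B\big((TRA)^\times\big).
  \]
  This map kills the Whitehead product of the two inclusions. Looping,
  we find that $(T\eta)_*\sigma = 0$.

  Now let $Y \in \Ss$ be fibrant and consider any map of spaces
  $J_\Delta \to TRY$. After a homotopy it takes the basepoint to a
  vertex, that is, to a map $\II \to Y$. It then comes from a morphism
  $f\co J \to RY$ in the homotopy category of based cubical sets. The
  pair $(L,R)$ induces a Quillen adjunction between based cubical sets
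  and objects of $\Ss$ under $\II$, and so $f$ factors through the
  derived unit $\eta$. Hence our map sends $\sigma$ to zero.

  Finally, $TRY \simeq \RMap(\square^0,RY) \simeq \RMap(\II,Y)$. Every
  derived mapping space of $\Ss$ has this form: if $X$ is cofibrant and
  $Y$ is fibrant, then $\RMap(X,Y) \simeq \RMap(\II,Y^X)$, where
  $(-)^X$ is right adjoint to the left Quillen functor $- \otimes X$.
  Moreover, $\RMap(X,Y)^{S^n}$ is again a derived mapping space, with
  source the homotopy colimit of the constant diagram $X$ over $S^n$.
  Lemma~\ref{lem:spaces} therefore applies to the spaces weakly
  equivalent to derived mapping spaces of $\Ss$.
\end{proof}

\section{Strict arrows}
\label{sec:arrows}

In this section $\Mm$ is an arbitrary model category. We isolate the
properties of the ordinals $[n]_\Ss$ that conflict with a tensor
product.

\begin{defn}
\label{def:arrow}
  A {\em strict arrow} in $\Mm$ is a cosimplicial object $C^\bullet$
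  such that:
  \begin{itemize}
  \item the Segal maps $C^1 \amalg_{C^0} \dots \amalg_{C^0} C^1 \to
    C^n$ are isomorphisms;
  \item $C^0$ is cofibrant and $C^0 \amalg C^0 \to C^1$ is a
    cofibration;
  \item the maps $C^n \to C^0$ are homotopy epimorphisms.
  \end{itemize}
\end{defn}

The first two conditions imply that every $C^n$ is cofibrant.

\begin{prop}
\label{prop:eh}
  Suppose that $C^\bullet$ is a strict arrow and $\odot\co \Mm \times
  \Mm \to \Mm$ is a left Quillen bifunctor. Then $\RMap(C^0 \odot
  C^0,D)$ is Whitehead trivial for every $D$.
\end{prop}

\begin{proof}
  We may take $D$ fibrant. Choose a simplicial resolution $D_\bullet$
  and define Kan complexes
  \[
  X_{n,m} = \Hom(C^n \odot C^m, D_\bullet).
  \]
  These form a bisimplicial object. Its Segal maps in both directions
  are isomorphisms, because $\odot$ preserves colimits in each
  variable. We must show that $X_{0,0}$ is Whitehead trivial.

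  For any bisimplicial object $Z$ in simplicial sets, write
  \[
  \partial Z = (Z_{1,0})^2 \times_{(Z_{0,0})^4} (Z_{0,1})^2
  \]
  for the object of boundaries of squares. Since $\odot$ is a left
  Quillen bifunctor, the maps
  \begin{equation}
  \label{eq:fibrations}
  X_{1,m} \to (X_{0,m})^2, \qquad X_{n,1} \to (X_{n,0})^2, \qquad
  X_{1,1} \to \partial X
  \end{equation}
  are Kan fibrations. The last one comes from the pushout-product of
  $C^0 \amalg C^0 \to C^1$ with itself.

  We first discard the noninvertible part of $X$. Both maps in
  $C^n \odot C^m \to C^0 \odot C^m \to C^0 \odot C^0$ are homotopy
  epimorphisms, as tensoring with a cofibrant object is left Quillen.
  The degeneracy $X_{0,0} \to X_{n,m}$ is therefore a weak equivalence
  onto a union of components $X'_{n,m}$. These degeneracies commute with
  all bisimplicial operators. Hence $X'$ is a bisimplicial subobject of
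  $X$ and all of its operators are weak equivalences. Because we have
  only passed to unions of components, the maps \eqref{eq:fibrations}
  remain fibrations with $X'$ in place of $X$.

  The Segal maps of $X'$ are also isomorphisms. Indeed, the $n$-fold
  fiber product
  \[
  P = X'_{1,m} \times_{X'_{0,m}} \dots \times_{X'_{0,m}} X'_{1,m}
  \]
  is a union of components of $X_{n,m}$ containing $X'_{n,m}$. Both
  faces $X'_{1,m} \to X'_{0,m}$ are acyclic fibrations, so projection
  to the first vertex $P \to X'_{0,m}$ is a weak equivalence. So is its
  restriction to $X'_{n,m}$. The inclusion $X'_{n,m} \subset P$ is then
  bijective on components, and is an equality. The other direction is
  treated in the same way. Thus $X'$ is the double nerve of a strict
  double category in simplicial sets.

  Let $|X'|$ be its realization, the coend of $X'_{n,m} \times \Delta^n
  \times \Delta^m$. This is the diagonal of the associated trisimplicial
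  set, so $X_{0,0} \to |X'|$ is a weak equivalence.

  Fix a vertex $x$ of $X_{0,0}$, and let $G \subset X'_{1,1}$ consist of
  the squares whose four sides are identities of $x$. Horizontal and
  vertical composition give two multiplications on $G$ which have the
  same unit and satisfy the interchange law. They therefore agree and
  are commutative. The double nerve of $G$ is a subobject $Y \subset
  X'$ with $Y_{n,m} = G^{nm}$. Its operators multiply, delete or insert
  rows and columns, and they are homomorphisms because $G$ is
  commutative. Consequently $|Y|$ is a connected simplicial monoid, and
  its Whitehead products vanish. By naturality of Whitehead products,
  it remains to show that $\pi_2(|Y|) \to \pi_2(|X'|,x)$ is surjective.

  Choose a weak equivalence from $|X'|$ to a Kan complex $K$, and put
  $Z_{n,m} = K^{\Delta^n \times \Delta^m}$. The structure maps of the
  coend give a bisimplicial map $X' \to Z$. It is a weak equivalence in
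  bidegree $(0,0)$, and hence in all bidegrees. The pullbacks defining
  $\partial X'$ and $\partial Z$ are taken along fibrations, so
  $\partial X' \to \partial Z$ is a weak equivalence as well. We may
  now compare the fibers of the fibrations $X'_{1,1} \to \partial X'$
  and $Z_{1,1} \to \partial Z$ over the constant boundary at $x$, and
  obtain a weak equivalence
  \[
  G \to \Omega^2(K,x).
  \]
  Every element of $\pi_2(K,x)$ is thus represented by the square
  $\{g\} \times \Delta^1 \times \Delta^1 \to |X'| \to K$ for some vertex
  $g$ of $G$. This square factors through $|Y|$, with its boundary
  going to the basepoint, which proves surjectivity.
\end{proof}

\section{Tensor products}
\label{sec:tensor}

To apply Proposition~\ref{prop:eh} to an unknown tensor product, we
need to relate $[0]_\Ss \odot [0]_\Ss$ to $[0]_\Ss$. No homotopy theory
is required for this.

\begin{lem}
\label{lem:unit}
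  For any biclosed monoidal structure $\odot$ on $\Cat_\Ss$, the object
  $[0]_\Ss$ is a retract of $[0]_\Ss \odot [0]_\Ss$.
\end{lem}

\begin{proof}
  Let $\cU$ be the unit, let $F = [0]_\Ss \odot -$, and let $\Phi$ be
  the right adjoint of $F$. Since $F\cU \cong [0]_\Ss$ and $F$ preserves
  the empty category, $\cU$ has an object. Choosing one gives a natural
  transformation $\tau\co F \to \cU \odot - \cong \mathrm{id}$. The only
  endofunctor of $[0]_\Ss$ is the identity, so any object of $F[0]_\Ss$
  determines a section of $\tau\co F[0]_\Ss \to [0]_\Ss$.

  Suppose, then, that $F[0]_\Ss$ is empty. So is $F[1]_\Ss$, which maps
  to it. By adjunction, the underlying category of every $\Phi\cD$ has
  exactly one object and one morphism. Naturally isomorphic
  $\Ss$-functors with target $\Phi\cD$ are therefore equal.

  Let $\cU'$ have objects $(u,i)$ for $u \in \cU$ and $i \in \{0,1\}$,
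  with $\cU'((u,i),(v,j)) = \cU(u,v)$. The two inclusions $e_0,e_1\co
  \cU \to \cU'$ are naturally isomorphic. Their composites with $\cU'
  \to \Phi F\cU'$ are then equal, which means that $Fe_0 = Fe_1$. By
  naturality, $e_0\tau_\cU = e_1\tau_\cU$. But $e_0$ and $e_1$ differ on
  every object, and the source $F\cU$ of $\tau_\cU$ is nonempty. This is
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\Mm$ for $\Cat_\Ss$ with the given model structure and $\odot$
  for the tensor product. Derived mapping spaces in $\Mm$ agree with
  those in the standard model structure. By
  Proposition~\ref{prop:detect}, it suffices to show that
  $\RMap([0]_\Ss,\cD)$ is Whitehead trivial for all $\cD$.

  Choose a cofibrant replacement $\cC \to [0]_\Ss$ in $\Mm$. If $\cC$ is
  empty, then all of these spaces are contractible and we are done.
  Otherwise $[0]_\Ss$ is a retract of $\cC$, and so it is cofibrant.
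  Together with \eqref{eq:segal}, Corollary~\ref{cor:epi} and the
  hypothesis on $\partial[1]_\Ss \to [1]_\Ss$, this makes
  $[\bullet]_\Ss$ a strict arrow in $\Mm$. By Proposition~\ref{prop:eh},
  $\RMap([0]_\Ss \odot [0]_\Ss,\cD)$ is Whitehead trivial. By
  Lemma~\ref{lem:unit}, $\RMap([0]_\Ss,\cD)$ is a retract of it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
  Suppose first that every weak equivalence $A \to \II$ in $\Ss$ has a
  section. We claim that $\partial[1]_\Ss \to [1]_\Ss$ is then a
  cofibration in any model structure with weak equivalences $\cW$.
  Factor it as a cofibration $\partial[1]_\Ss \to \cC$, selecting
  objects $c_0$ and $c_1$, followed by a weak equivalence $p\co \cC \to
  [1]_\Ss$. By (S3), the map $\cC(c_0,c_1) \to \II$ is a weak
  equivalence. A section of it defines a section of $p$ under
  $\partial[1]_\Ss$, and so our map is a retract of a cofibration.

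  Such sections exist for simplicial sets, for compactly generated
  spaces, and for $2$-categories with the Gray tensor product: the unit
  is terminal, and it is enough to choose a point or an object of $A$.
  For chain complexes over $k$, a quasi-isomorphism $A \to k$ is split
  by any $0$-cycle that maps to $1$. For spectral categories we are
  using a standard model structure, where $\partial[1]_\Ss \to [1]_\Ss$
  is a cofibration by (S1).

  In each case some space $\RMap(\II,Y)$ has nonzero $\pi_2$. Take $Y$
  to be the $2$-sphere in simplicial sets, spaces or spectra, and $k$
  in homological degree two in chain complexes. In $2$-categories take
  the $2$-groupoid with one object, one $1$-cell and $\mathbb{Z}$ as its
  group of $2$-cells, for which $\RMap(\II,Y)$ is a $K(\mathbb{Z},2)$.
  Theorem~\ref{thm:main} now gives the result.
\end{proof}

Associativity of $\odot$ was never used, and its unit entered only
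through Lemma~\ref{lem:unit}. The same proofs therefore exclude any
left Quillen bifunctor for which $[0]_\Ss \odot [0]_\Ss$ is weakly
equivalent to $[0]_\Ss$. For example, the derived tensor product of dg
categories over a nonzero ring is not induced by a left Quillen
bifunctor on dg categories, whatever the cofibrations.

\section{Enrichments of simplicial categories}
\label{sec:enrich}

We now give $\Cat_\Delta$ Bergner's model structure and drop the
subscript from $[n]_\Delta$. If $\cC$ is a simplicial category, $\cC_k$
denotes the ordinary category with the same objects whose morphisms are
the $k$-simplices of the mapping spaces. The functors $\cC \mapsto
\cC_k$ preserve colimits. Cofibrations are injective on objects, and if
$\cC$ is cofibrant then each $\cC_k$ is the free category on a directed
graph \cite[\S 16.2]{riehl}.

When the unit of $\Vv$ is cofibrant, Theorem~\ref{thm:lawson} turns any
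action of $\Vv$ into an action of cubical sets, which is generated by
one cylinder functor. It is this cylinder that we will rule out. By
working with it directly we can also allow units that are not
cofibrant.

\begin{defn}
  A {\em thickening} is a left Quillen functor $F\co \Cat_\Delta \to
  \Cat_\Delta$ with a natural transformation $\tau\co F \to \mathrm{id}$
  which is a weak equivalence on cofibrant objects.
\end{defn}

\begin{prop}
\label{prop:object}
  Each thickening $F$ has a distinguished object $z(F)$ of $F[0]$. Every
  natural transformation $F \to F'$ between thickenings takes $z(F)$ to
  $z(F')$.
\end{prop}

\begin{proof}
  For an object $z$ of $F[0]$, let $z_i$ be its image in $F[n]$ under
  the $i$th vertex, so that $\tau(z_i) = i$. Let $\delta\co F[1] \to
  F[2]$ be induced by the edge from $0$ to $2$. Let $s^0,s^1\co F[2] \to
  F[1]$ be the codegeneracies, and write $\epsilon$ for the maps $F[n]
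  \to F[0]$. Then
  \[
  s^0\delta = s^1\delta = \mathrm{id}, \qquad s^0(z_1) = z_0, \qquad
  s^1(z_1) = z_1.
  \]
  Let $x,y$ be objects of $F[0]$ and let $w\co x_0 \to y_1$ be a
  morphism of $F[1]_k$. We claim that there is exactly one object $z =
  z(w)$ of $F[0]$ such that $\delta(w)\co x_0 \to y_2$ factors through
  $z_1$ in $F[2]_k$.

  For existence, note that $F[2]_k$ is the pushout of two copies of
  $F[1]_k$ along $F[0]_k$. The two gluing maps are split by $\epsilon$,
  so the objects common to both copies are exactly those of the form
  $z_1$. The morphism $\delta(w)$ is a composite of morphisms from the
  two copies. Its source lies only in the first copy and its target only
  in the second, so it passes through a common object.

  For uniqueness, suppose that $\delta(w) = \alpha\beta = \alpha'\beta'$,
  where $\beta$ has target $z_1$ and $\beta'$ has target $z'_1$. Then
  \[
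  w = s^0(\alpha)\,s^0(\beta) = s^1(\alpha')\,s^1(\beta')
  \]
  are factorizations through $z_0$ and $z'_1$ respectively. The category
  $F[1]_k$ is free, so one of the paths $s^0(\beta)$, $s^1(\beta')$
  extends the other. There is no morphism $z'_1 \to z_0$, as we see by
  applying $\tau$. Hence $s^1(\beta') = c\, s^0(\beta)$ for some $c\co
  z_0 \to z'_1$, and so
  \[
  \epsilon(\beta') = \epsilon(c)\,\epsilon(\beta)
  \]
  in the free category $F[0]_k$. Thus $\epsilon(\beta')$ is at least as
  long as $\epsilon(\beta)$. Exchanging the two factorizations shows
  that the lengths are equal. Therefore $\epsilon(c)\co z \to z'$ is an
  identity, and $z = z'$.

  Simplicial operators preserve factorizations, so $z(w)$ depends only
  on the component of $w$ in $F[1](x_0,y_1)$. This space is weakly
  contractible, because $\tau\co F[1] \to [1]$ is a Dwyer--Kan
  equivalence. Composing $w$ on either side with a morphism coming from
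  $F[0]$ does not change $z(w)$ either. Since $F[0]$ is weakly
  equivalent to $[0]$, it is nonempty and all of its mapping spaces are
  nonempty. It follows that morphisms $w$ exist and that $z(w)$ is the
  same for all of them. We call this object $z(F)$. A natural
  transformation commutes with $\delta$ and with the vertex maps, and it
  preserves factorizations. It therefore takes $z(F)$ to $z(F')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enrich}]
  Suppose that $\Cat_\Delta$ is a $\Vv$-model category in the sense of
  \cite[4.2.18]{hovey}. We then have a left Quillen bifunctor $\odot\co
  \Cat_\Delta \times \Vv \to \Cat_\Delta$ and a cofibrant replacement
  $Q$ of the unit of $\Vv$ such that $\cC \odot Q \to \cC$ is a weak
  equivalence for cofibrant $\cC$. Thus $F = - \odot Q$ is a thickening.

  Factor the fold map of $Q$ as a cofibration $Q \amalg Q \to Z$
  followed by a weak equivalence $Z \to Q$. The object $Z$ is cofibrant,
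  and Ken Brown's lemma shows that $F' = - \odot Z$ is also a
  thickening. The two ends of the cylinder give two natural
  transformations $F \to F'$, and by Proposition~\ref{prop:object} both
  take $z(F)$ to $z(F')$. However, $F[0] \amalg F[0] \to F'[0]$ is a
  cofibration because $[0]$ is cofibrant, and so it is injective on
  objects. This is a contradiction.
\end{proof}

\end{document}
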